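\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\eproof}{\hfill$\Box$\medskip}

\begin{document}
\title{Non-uniqueness of measures of maximal dimension for polynomial automorphisms of $\bC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hyperbolic polynomial automorphism of $\bC^2$ is known to have at least one and at most finitely many ergodic measures of maximal Hausdorff dimension. We show that it can have more than one. This happens in the quadratic H\'enon family for every sufficiently small Jacobian. Moreover, for every Jacobian of modulus in $(0,1)$ the number of these measures becomes arbitrarily large as the degree grows. We also show that the maximal dimension is not a differentiable function of the mapping.
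\end{abstract}

\section{Introduction}
Let $g$ be a hyperbolic polynomial automorphism of $\bC^2$ with Julia set $J$. Its Jacobian determinant is constant, and after passing to $g^{-1}$ if necessary we have $B=-\log|\det Dg|\geq0$. The Hausdorff dimension $\dim_H\mu$ of a probability measure $\mu$ is the infimum of the dimensions of the sets of full measure. Put
\[
\delta(g)=\sup\{\dim_H\mu:\ \mu\text{ is invariant and ergodic}\}.
\]
An ergodic measure which attains this supremum is called a \emph{measure of maximal dimension}.

For a hyperbolic polynomial of one variable there is exactly one such measure, the equilibrium state given by the Bowen--Ruelle formula. In $\bC^2$ the stable and the unstable direction compete, since each has its own preferred equilibrium state. The dimension theory of $J$ was developed by Verjovsky and Wu \cite{VW}, Friedland and Ochs \cite{FO} and Wolf \cite{W1}. In \cite{W2} Wolf proved that measures of maximal dimension exist, that there are finitely many, and that there is only one if $g$ preserves volume. This left open whether the measure is unique when $B>0$, and to our knowledge the question has not been answered since. For recent work on thermodynamic formalism and multipliers in these parameter spaces see \cite{BH}, \cite{CD}.

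The closest results concern more flexible systems. Barreira and Wolf \cite{BW} proved existence for hyperbolic sets of surface diffeomorphisms. Rams \cite{Ra} found a piecewise affine horseshoe with more than one measure of maximal dimension, and Barral and Feng \cite{BF} found a self-affine carpet with a similar property. In these examples the rates in the two directions can be chosen freely. For a polynomial automorphism one rate determines the other, and the whole Julia set has to be controlled.

The link between the two rates is the key idea of \cite{W1}. It is used there to express the stable pressure function through the unstable one, and so to compare Hausdorff and topological dimension. Here we use it to answer the uniqueness question. Our results are as follows.

First, we show that the measures of maximal dimension correspond to the maximum points of one analytic function $D(s)$ of one real variable. It is defined by
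\[
P\big(D(s)\,((1-s)^2+s^2)\big)=D(s)\,s^2B,
\]
where $P$ is the unstable pressure function. The same argument shows that a basic set of a surface diffeomorphism has only finitely many measures of maximal dimension.

Second, we prove that preservation of volume is the only condition on the Jacobian which forces uniqueness.

\medskip\noindent Theorem \ref{thN}. {\it Let $0<|a|<1$ and $N\geq2$. There is a polynomial $p$ such that $g(z,w)=(w,p(w)+az)$ is hyperbolic and has at least $N$ measures of maximal dimension.}

\medskip
Last, we show that uniqueness fails already in degree two.

\medskip\noindent Theorem \ref{thquad}. {\it For every sufficiently small $a\in\bC\setminus\{0\}$ there is $c\in\bR$ such that $g_{c,a}(z,w)=(w,w^2+c+az)$ is hyperbolic and has at least two measures of maximal dimension.}

\medskip
At these parameters $\delta$ is not differentiable (Corollary \ref{corcorner}), although $\dim_HJ$ is real analytic there by \cite{VW}.

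Section 2 contains the notation and a criterion for hyperbolicity. The function $D$ is introduced in Section 3. Section 4 deals with an arbitrary Jacobian and Section 5 with the quadratic family.

\section{Notation and Preliminaries}
Let $g$ be a polynomial automorphism of $\bC^2$ of dynamical degree $d\geq2$. We write $K^\pm$ for the sets of points with bounded forward/backward orbit, $K=K^+\cap K^-$, $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$. If $B>0$, then $K^-=J^-$ \cite{FM}. The mapping is \emph{hyperbolic} if $J$ is a hyperbolic set. In that case $J$ is a mixing basic set of entropy $\log d$, and every ergodic measure not carried by $J$ sits on an attracting cycle (see \cite{BS} and \cite[Sections 2 and 4]{W1}). Hyperbolicity is an open condition. Nearby mappings are conjugate on their Julia sets, and under these conjugacies the H\"older function $\phi^u=\log\|Dg|_{E^u}\|$ varies continuously in the uniform norm.

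For an invariant probability measure $\mu$ on $J$ let $h(\mu)$ be its entropy and $\chi(\mu)=\int\phi^ud\mu>0$. By \cite[Lemma 4.5]{W1} the product $\|Dg^n|_{E^s}\|\,\|Dg^n|_{E^u}\|$ is comparable to $e^{-nB}$, so the stable exponent is $-\chi(\mu)-B$. We put
\begin{equation}\label{eqDelta}
\Delta(\mu)=\frac{h(\mu)}{\chi(\mu)}+\frac{h(\mu)}{\chi(\mu)+B}.
\end{equation}
Young's formula \cite{Y} holds in this setting (see \cite{W2}) and states that $\dim_H\mu=\Delta(\mu)$ for ergodic $\mu$. The unstable pressure function is
\[
P(t)=\max_\mu\,\big(h(\mu)-t\chi(\mu)\big).
\]

We use three standard facts about transitive basic sets \cite{Bo}, \cite{Ru}, \cite{Si}, which also hold for Julia sets of hyperbolic polynomials \cite{PU}. A H\"older potential has a unique equilibrium state, and this state is ergodic. The pressure is real analytic on finite dimensional spaces of H\"older potentials. Measures on periodic orbits are dense among the invariant measures.

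Our examples have the form $g(z,w)=(w,p(w)+az)$, so that $B=-\log|a|$. We identify an orbit $(x_{k-1},x_k)_{k\in\bZ}$ with a solution of
\begin{equation}\label{eqrec}
x_{k+1}=p(x_k)+ax_{k-1}.
\end{equation}

\begin{lemma}\label{lemcone}
Let $0<|a|<1$ and let $X$ be a compact invariant set. Suppose that along all orbits in $X$
\[
|p'(x_k)|\geq\sigma,\qquad \prod_{k=0}^{l-1}|p'(x_k)|\geq C\lambda^l\quad(l\geq1),
\]
where $C,\sigma>0$, $\theta=2|a|/\sigma^2\leq1/4$ and $\lambda(1-\theta)>1$. Then $X$ is a hyperbolic subset of $J$, and every invariant probability measure $\mu$ on $X$ satisfies
\[
\Big|\chi(\mu)-\int\log|p'(x_0)|\,d\mu\Big|\leq2\theta .
\]
\end{lemma}
\pf The slopes $r_k=v_k/v_{k-1}$ of the iterates $(v_{k-1},v_k)$ of a tangent vector satisfy $r_{k+1}=p'(x_k)+a/r_k$. If $|r_k|\geq\sigma/2$, then $|r_{k+1}/p'(x_k)-1|\leq\theta$, and hence $|r_{k+1}|\geq3\sigma/4$. So the cone $|r|\geq\sigma/2$ is strictly invariant, and its vectors grow at rate at least $\lambda(1-\theta)$. This gives a dominated splitting with an expanded line $E^u$, and the estimate for $\chi(\mu)$. The other line is contracted because $|a|<1$. The derivatives of $g^l$ are unbounded at each point of $X$, so $X$ misses the interior of $K^+$. Since $K^-=J^-$, we obtain $X\subset J$. \eproof

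\section{Topological pressure and maximal dimension}
The expression \eqref{eqDelta} is not affine in $\mu$. In this section we write it as a maximum of quantities to which the Bowen--Ruelle formula applies. Replacing a nonlinear term by an envelope of linear ones is a familiar device in the nonlinear thermodynamic formalism, see \cite{BKL}. Here it takes the form of the identity
\begin{equation}\label{eqsquare}
(1-s)^2x+s^2y=\frac{xy}{x+y}+(x+y)\Big(s-\frac{x}{x+y}\Big)^2\qquad(x,y>0).
\end{equation}

Consider a transitive basic set of positive entropy and two H\"older functions $\phi_1,\phi_2$ on it. Assume that $\chi_i(\mu)=\int\phi_id\mu$ is positive for all invariant probability measures $\mu$, and put
\[
\Delta=\frac h{\chi_1}+\frac h{\chi_2},\qquad s(\mu)=\frac{\chi_1(\mu)}{\chi_1(\mu)+\chi_2(\mu)}\in(0,1).
\]
For $s\in\bR$ let $D(s)>0$ be the unique number such that the potential $-D(s)((1-s)^2\phi_1+s^2\phi_2)$ has pressure zero. Let $\mu_s$ be the equilibrium state of this potential.

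\begin{theorem}\label{thvar}
We have $\max_\mu\Delta(\mu)=\max_sD(s)$. The map $s\mapsto\mu_s$ is a bijection from the maximum points of $D$ onto the invariant measures maximizing $\Delta$, with inverse $\mu\mapsto s(\mu)$. These measures are ergodic and finite in number.
\end{theorem}
\pf Put $R(\mu,s)=h(\mu)/((1-s)^2\chi_1(\mu)+s^2\chi_2(\mu))$. By the variational principle $R(\mu,s)\leq D(s)$, with equality exactly for $\mu=\mu_s$. By \eqref{eqsquare} we have $R(\mu,s)\leq\Delta(\mu)$, and if $h(\mu)>0$ equality holds exactly for $s=s(\mu)$. Hence $\Delta$ and $D$ both have the same supremum as $R$.

The function $D$ is real analytic by the implicit function theorem. It is positive and tends to $0$ as $|s|\to\infty$. So it attains its maximum, and does so at finitely many points. If $s$ is one of them, then $R(\mu_s,s)=\Delta(\mu_s)$. Thus $\mu_s$ maximizes $\Delta$ and $s=s(\mu_s)$. Conversely, if $\mu$ maximizes $\Delta$, then $R(\mu,s(\mu))=\max D$. Thus $s(\mu)$ is a maximum point of $D$ and $\mu=\mu_{s(\mu)}$. \eproof

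For a hyperbolic polynomial automorphism we take $\phi_1=\phi^u$ and $\phi_2=\phi^u+B$. We use the notation
\[
\tau(s)=(1-s)^2+s^2,\qquad s(\chi)=\frac{\chi}{2\chi+B},\qquad G(\chi)=\frac{\chi(\chi+B)}{2\chi+B},
\]
so that $\Delta=h/G(\chi)$.

\begin{corollary}\label{corvar}
Let $g$ be hyperbolic. Then $\delta(g)=\max D$, and the measures of maximal dimension correspond bijectively to the maximum points of $D$ by $\mu\mapsto s(\chi(\mu))$. For every $\delta_0>0$ the number
\[
P(\delta_0\tau(s))-\delta_0s^2B
\]
has the same sign as $D(s)-\delta_0$. The function $D$ is jointly continuous in $g$ and $s$.
\end{corollary}
\pf The displayed number is the pressure of $-\delta_0((1-s)^2\phi_1+s^2\phi_2)$, which is strictly decreasing in $\delta_0$. The remaining statements follow from Theorem \ref{thvar} and the continuity of $\phi^u$ in $g$. \eproof

\noindent Remarks.
i) If $B=0$, then $s(\chi)=1/2$ for all $\chi$, and we recover the uniqueness proved in \cite{W2}.

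ii) By Young's formula, Theorem \ref{thvar} applies to every transitive basic set of positive entropy of a $C^2$ surface diffeomorphism. Hence the measures whose existence was proved in \cite{BW} are always equilibrium states, and there are finitely many of them.

iii) The function $G$ is strictly concave when $B>0$. Suppose that $J$ contains subsystems with different exponents, and that passing from one to another is expensive. Then mixing the subsystems lowers $\Delta$, so each of them can produce its own maximum. Both constructions below rest on this.

\section{Mappings with prescribed Jacobian}
In this section we fix $0<|a|<1$ and $N\geq2$ and build a horseshoe with $N$ weakly coupled parts. We choose distinct real numbers $Z_1,\dots,Z_N$ such that
\[
t_{lij}=Z_j-aZ_l-(1-a)Z_i\neq0\qquad\text{unless }l=i=j .
\]
This excludes only finitely many hyperplanes, because $a\neq0,1$. The constants in this section depend only on $a$, $N$ and the $Z_i$.

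Let $n$ be a large integer and let $\chi_1,\dots,\chi_N\in[3\log n,5\log n]$ be parameters. Put
\[
d_i=in,\qquad\kappa=\exp(n^{3/2}),\qquad\kappa_i=\kappa\prod_{j\neq i}(Z_i-Z_j)^{d_j},
\]
and define $r_i>0$ by $d_i|\kappa_i|r_i^{d_i-1}=e^{\chi_i}$. Since $\log|\kappa_i|=n^{3/2}+O(n)$, we have
\begin{equation}\label{eqri}
\log r_i=-\sqrt n/i+O(1).
\end{equation}
We consider $g(z,w)=(w,p(w)+az)$ with
\[
p(z)=Q(z)+(1-a)z,\qquad Q(z)=\kappa\prod_{i=1}^N\big((z-Z_i)^{d_i}-r_i^{d_i}\big).
\]
Then \eqref{eqrec} becomes
\begin{equation}\label{eqrecQ}
Q(x_k)=x_{k+1}-ax_{k-1}-(1-a)x_k .
\end{equation}
Let $U_i$ be the closed disk with center $Z_i$ and radius $2r_i$. The coding in the next lemma is obtained by the contraction argument known from anti-integrable limits \cite{AA}.

\begin{lemma}\label{lemcode}
For large $n$ the mapping $g$ is hyperbolic, and $g|_J$ is conjugate to the full shift on the symbols $(i,\beta)$, $1\leq i\leq N$, $1\leq\beta\leq d_i$. The orbit with symbols $(i_k,\beta_k)$ satisfies $x_k\in U_{i_k}$ and
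\[
\log|p'(x_k)|\ \begin{cases}=\chi_{i_k}+O(1/n)&\text{if }i_{k-1}=i_k=i_{k+1},\\ \geq\sqrt n/N&\text{otherwise.}\end{cases}
\]
Moreover $\chi(\mu)=\int\log|p'(x_0)|\,d\mu+O(1/n)$ for all invariant $\mu$.
\end{lemma}
\pf Put $v_i=|\kappa_i|r_i^{d_i}=e^{\chi_i}r_i/d_i$. For $z=Z_i+r_i\xi\in U_i$ we write
\[
Q(z)=E_i(z)\,\kappa_ir_i^{d_i}(\xi^{d_i}-1),\qquad E_i(z)=\prod_{j\neq i}\frac{(z-Z_j)^{d_j}-r_j^{d_j}}{(Z_i-Z_j)^{d_j}} .
\]
By \eqref{eqri} we have $|E_i|=1+O(1/n)$ and $E_i'/E_i=O(n)$ on $U_i$. Hence
\begin{equation}\label{eqQ'}
|Q'(z)|=(1+O(1/n))\,e^{\chi_i}|\xi|^{d_i-1}+O(n|Q(z)|).
\end{equation}
On $\partial U_i$ we have $|Q|\geq v_i(2^{d_i}-1)/2\geq2^{n/2}$. All zeros of $Q$ lie in the disks $U_i$, so the minimum principle gives $|Q|\geq2^{n/2}$ outside these disks.

Let $(x_k)$ be a bounded solution of \eqref{eqrecQ} and $R=\sup|x_k|$. Then $|Q(x_k)|\leq4R$. For $|z|\geq C_0=2\max|Z_i|+4$ we have $|Q(z)|\geq8|z|$, and therefore $R\leq C_0$. It follows that each $x_k$ lies in some $U_{i_k}$.

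If $(i_{k-1},i_k,i_{k+1})=(l,i,j)$, then the right side of \eqref{eqrecQ} lies in the closed disk $V_{lij}$ with center $t_{lij}$ and radius $2r_l+4r_i+2r_j$. Let $z$ be any point of $U_i$ with $Q(z)\in V_{lij}$.

If $l=i=j$, then $|Q(z)|\leq8r_i$. Hence $|\xi^{d_i}-1|\leq9d_ie^{-\chi_i}=O(n^{-2})$, and \eqref{eqQ'} gives $|Q'(z)|=e^{\chi_i}(1+O(1/n))$.

Otherwise $|Q(z)|$ lies between two positive constants. As $v_i\to0$ and $|\xi|\leq2$, we get $|\xi|^{d_i-1}\geq C^{-1}/v_i$. Now \eqref{eqQ'} and \eqref{eqri} give $|Q'(z)|\geq(2C)^{-1}d_i/r_i-O(n)\geq2e^{\sqrt n/N}$.

Since $p'=Q'+1-a$, this proves the estimates for $p'(x_k)$.

By Rouch\'e's theorem $Q$ takes each value of $V_{lij}$ exactly $d_i$ times in $U_i$, and we have just seen that it does so at non-critical points. So there are $d_i$ inverse branches $V_{lij}\to U_i$, each with Lipschitz constant $O(n^{-3})$. We label them by $\beta$. Given a sequence $(i_k,\beta_k)$, apply the corresponding branch to the right side of \eqref{eqrecQ} for each $k$. This defines a contraction of $\prod_kU_{i_k}$ in the supremum norm. Thus each sequence of symbols belongs to exactly one bounded orbit. The symbols depend continuously on the orbit, so $g|_K$ is conjugate to the full shift. Finally, Lemma \ref{lemcone} applies to $X=K$ with $\sigma=\lambda=n^3/2$. \eproof

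\begin{proposition}\label{proppress}
Uniformly for $t\in[1/4,1/2]$ and in the parameters $\chi_i$,
\[
P(t)=\max_i\,(\log d_i-t\chi_i)+O(1/n).
\]
\end{proposition}
\pf The uniform Bernoulli measure on the symbols $(i,\beta)$ with fixed $i$ has entropy $\log d_i$ and exponent $\chi_i+O(1/n)$. This gives the lower bound.

Let $\mu$ be any invariant measure, $w_i=\mu\{i_0=i\}$ and $q=\mu\{i_0\neq i_1\}$. The entropy of $\mu$ is at most the conditional entropy of one symbol given the preceding one. Therefore
\[
h(\mu)\leq\sum_iw_i\log d_i+H(q)+q\log N,
\]
where $H(q)=-q\log q-(1-q)\log(1-q)$. Since $\sqrt n/N\geq\chi_i+\sqrt n/(2N)$, Lemma \ref{lemcode} gives
\[
\chi(\mu)\geq\sum_iw_i\chi_i+\frac{q\sqrt n}{2N}-O(1/n).
\]
Using $H(q)+qy\leq\log(1+e^y)$ we obtain
\[
h(\mu)-t\chi(\mu)\leq\max_i(\log d_i-t\chi_i)+\log\big(1+Ne^{-\sqrt n/(8N)}\big)+O(1/n),
\]
which is the upper bound. \eproof

It remains to adjust the exponents.

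\begin{theorem}\label{thN}
Let $0<|a|<1$ and $N\geq2$. There is a polynomial $p$ such that $g(z,w)=(w,p(w)+az)$ is hyperbolic and has at least $N$ measures of maximal dimension.
\end{theorem}
\pf Put $\eta=n^{-1/2}$. For $y=(y_1,\dots,y_N)\in[-\eta,\eta]^N$ define $\chi_i$ by
\[
G(\chi_i)=2(\log d_i-y_i).
\]
We have $G(\chi)=\chi/2+O(1)$ and $1/2\leq G'\leq1$. Hence $\chi_i=4\log n+O(1)$, and we obtain a continuous family of the mappings above. For $s\in[0,1]$ put
\[
\Psi(s)=P(\tau(s)/2)-s^2B/2 .
\]
Proposition \ref{proppress} and \eqref{eqsquare} give $\Psi=\max_i\Psi_i+O(1/n)$, where
\[
\Psi_i(s)=y_i-\tfrac12(2\chi_i+B)\,(s-s(\chi_i))^2 .
\]

Let $s_i$ be the value of $s(\chi_i)$ at $y=0$. At $y=0$ we have $\chi_{i+1}-\chi_i\geq2\log(1+1/N)$, and $s'(\chi)=B/(2\chi+B)^2$. So there is a constant $c>0$ such that, with $\rho=c(\log n)^{-2}$, the intervals $I_i=[s_i-\rho,s_i+\rho]$ are pairwise disjoint and contained in $[0,1]$. For all $y$ we have $|s(\chi_i)-s_i|=O(\eta)\leq\rho/2$. Consequently $\max_{I_i}\Psi_i=y_i$, while outside $I_i$
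\[
\Psi_i\leq\eta-\rho^2/4<-2\eta .
\]
It follows that $\Psi<0$ outside $\bigcup I_i$, and that
\[
M_i(y)=\max_{I_i}\Psi=y_i+O(1/n).
\]
Thus $y\mapsto y-M(y)$ maps the cube $[-\eta,\eta]^N$ continuously into itself. By Brouwer's theorem there is a $y$ with $M(y)=0$.

For this $y$ we have $\Psi\leq0$ on $[0,1]$, and $\Psi$ vanishes somewhere in each $I_i$. All maximum points of $D$ lie in $(0,1)$. So Corollary \ref{corvar} shows that $\delta(g)=1/2$ and that there are at least $N$ measures of maximal dimension. \eproof

\section{The quadratic family}
In degree two the competing subsystems cannot be prescribed. We find them in a renormalization window of high period near $c=-2$. One resembles the Chebyshev polynomial, and the other is the small Julia set.

Let $p(z)=z^2+c$ with $c$ real and close to $-2$, and let $J_p$ be its Julia set. Let $\beta$ be the fixed point near $2$. Then $\epsilon=\beta+c=\beta(2-\beta)$ is a local coordinate at $c=-2$, and
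\begin{equation}\label{eqcheb}
\beta^2-p(z)^2=(\beta^2-z^2)(z^2+\epsilon).
\end{equation}
We fix $\gamma_0=10^{-4}$. All estimates below are uniform in $c$ as $n\to\infty$. We begin with a description of the window; estimates of this type are classical.

\begin{lemma}\label{lemwindow}
For large $n$ there are a compact interval $I_n\subset(-2,-1)$ and continuous real functions $A,\gamma$ of $c\in I_n$ with the following properties. The function $\gamma$ takes values in $[0,\gamma_0]$ and equals $0$ and $\gamma_0$ at the two endpoints. Moreover:

{\rm i)} $\epsilon\sim\pi^24^{-n}$ and $|A|\sim\frac2\pi4^{n-1}$.

{\rm ii)} $p^n(0)=\gamma/A$, and $A\,p^n(Z/A)=Z^2+\gamma+O(4^{-n})$ for $|Z|\leq3$.

{\rm iii)} If $|z|^2\leq2\epsilon$, then $|p^j(z)|\geq1/3$ for $1\leq j\leq n-1$.
\end{lemma}
\pf Let $\psi_c$ be the entire function with $\psi_c(0)=\beta$, $\psi_c'(0)=-1$ and $p(\psi_c(\zeta))=\psi_c(2\beta\zeta)$. It depends holomorphically on $c$ \cite{Mi}, and $\psi_{-2}(\zeta)=2\cos\sqrt\zeta$. Let $\zeta(u)=u+O(u^2)$ be the local solution of $\psi_c(\zeta)=\beta-u$. Since $p(z)=-(\beta-(z^2+\epsilon))$, we have for small $z$
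\begin{equation}\label{eqpsi}
p^j(z)=\pm\psi_c\big((2\beta)^{j-1}\zeta(z^2+\epsilon)\big),
\end{equation}
with the sign $+$ for $j\geq2$.

Write $\epsilon=4^{1-n}b$ with $b\in[2,3]$. Then $(2\beta)^{j-1}=4^{j-1}(1+o(1))$ for $j\leq n$. By \eqref{eqpsi} we have $p^n(z)=F(4^{n-1}z^2)$, where $F(u)-2\cos\sqrt{u+b}\to0$ locally uniformly in $u$. Put $A=4^{n-1}F'(0)$ and $\gamma=AF(0)$.

The number $F'(0)=-\sin\sqrt b/\sqrt b+o(1)$ is negative and bounded away from zero. The number $F(0)=2\cos\sqrt b+o(1)$ is near a positive constant at $b=2$ and near a negative one at $b=3$. Hence $\gamma$ passes through $[0,\gamma_0]$, and this gives $I_n$. On $I_n$ we have $F(0)=O(4^{-n})$, so $b\to\pi^2/4$, which is i). Taylor's formula for $F$ at $0$ gives ii).

If $|z|^2\leq2\epsilon$ and $j\leq n-1$, the argument of $\psi_c$ in \eqref{eqpsi} has modulus at most $3\pi^2/16+o(1)$. The product formula for the cosine gives $|\cos\sqrt\zeta|\geq\cos\sqrt{|\zeta|}$ for $|\zeta|<\pi^2/4$. As $2\cos(\sqrt3\pi/4)>0.4$, we obtain iii). \eproof

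Let $c\in I_n$ and $D_0=\{|z|\leq3/(4|A|)\}$. By ii),
\begin{equation}\label{eqtrap}
p^n(D_0)\subset\{|z|<2/(3|A|)\}.
\end{equation}
So $D_0$ lies in an attracting basin. Hence $p$ is hyperbolic, and $J_p$ is a connected subset of $\{|z|\leq2\}\setminus D_0$. For a $p$-invariant probability measure $\mu$ on $J_p$ we write $\chi_p(\mu)=\int\log|2z|\,d\mu$.

\begin{proposition}\label{prop1d}
Let $n$ be large and $c\in I_n$.

{\rm i)} Every invariant $\mu$ satisfies $\chi_p(\mu)\geq1/(3n)$.

{\rm ii)} Every invariant $\mu$ satisfies $h(\mu)\leq\chi_p(\mu)+2\gamma/n+O(n2^{-n/2})$.

{\rm iii)} There is an ergodic $\mu$ with $h(\mu)=\chi_p(\mu)=\log2$.

{\rm iv)} If $\gamma=\gamma_0$, there is an ergodic $\mu$ with $h(\mu)\geq(1+\kappa_0)\chi_p(\mu)$, where $\kappa_0>0$ does not depend on $n$.
\end{proposition}
\pf i) It suffices to consider periodic orbits other than $\beta$. By \eqref{eqcheb} the modulus of the multiplier is the product of $\omega(z)=2|z|/|z^2+\epsilon|^{1/2}$ along the orbit. If $|z|^2>2\epsilon$, then $\omega(z)\geq1.6$. Let $z\in J_p$ with $|z|^2\leq2\epsilon$. Since $z\notin D_0$ and $|A|\sqrt\epsilon\sim2^{n-1}$, we have $\omega(z)\geq(3/2+o(1))2^{1-n}$. At the next $n-1$ points $\omega=2+O(4^{-n})$, by Lemma \ref{lemwindow} iii). So the orbit splits into blocks of length $1$ or $n$, each with product at least $1.4$. Finally $\log1.4>1/3$.

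ii) We construct a supersolution for the transfer operator
\[
\cL u(w)=\sum_{p(z)=w}\frac{u(z)}{|2z|},\qquad w\in J_p .
\]
Put $c_j=p^j(0)$, $\rho_j(z)=|z-c_j|^{-1}$ and $\rho(z)=|\beta^2-z^2|^{-1/2}$. On $J_p$ we have $1/3\leq\rho\leq\infty$. From $|w+\beta|\leq|w-c|+\epsilon$ we get
\begin{equation}\label{eqsqrt}
|w-c|^{-1/2}\leq|w+\beta|^{-1/2}+\sqrt\epsilon\,\rho_1(w)\leq2\rho(w)+\sqrt\epsilon\,\rho_1(w).
\end{equation}
A direct computation gives $\cL\rho(w)=|\beta-w|^{-1/2}|w-c|^{-1/2}$. We use the first inequality in \eqref{eqsqrt} and distinguish the cases $|w-\beta|\geq1$ and $|w-\beta|<1$. This yields
\begin{equation}\label{eqL1}
\cL\rho\leq\rho+2\sqrt\epsilon\,(\rho+\rho_1).
\end{equation}

We have $\cL\rho_0=\rho_1$. For $1\leq j\leq n-1$ let $z$ be a preimage of $w$ with $|z-c_j|\leq|z+c_j|$. Then $|z+c_j|\geq|c_j|\geq1/3$. Since $|w-c_{j+1}|=|z-c_j||z+c_j|$ and $|z+c_j|\leq2|z|+|z-c_j|$, we have
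\[
\frac1{|z-c_j|}\leq2|z|\,\rho_{j+1}(w)+\frac1{|z+c_j|}.
\]
Using $|z|=|w-c|^{1/2}$ and \eqref{eqsqrt}, we conclude that
\begin{equation}\label{eqL2}
\cL\rho_j\leq\rho_{j+1}+3|w-c|^{-1/2}\leq\rho_{j+1}+6\rho+3\sqrt\epsilon\,\rho_1 .
\end{equation}
For $w\in J_p$ we have $|c_n|=\gamma/|A|\leq\frac43\gamma|w|$, and therefore $\rho_n\leq(1+2\gamma)\rho_0$. Put
\[
\theta=(1+2\gamma)^{1/n},\qquad u=\rho+\epsilon^{1/4}\sum_{j=0}^{n-1}\theta^{-j}\rho_j .
\]
Then $\rho\leq u$ and $\rho_1\leq2\epsilon^{-1/4}u$. Summing \eqref{eqL1} and \eqref{eqL2}, we obtain
\[
\cL u\leq\big(\theta+O(n\epsilon^{1/4})\big)u .
\]
For a hyperbolic polynomial, $\max_\mu(h-\chi_p)=\lim_l\frac1l\log\cL^l1(w)$ for every $w\in J_p$ \cite{PU}. We take $w\neq\pm\beta$, so that $u(w)<\infty$, and use $1\leq3u$. This proves ii).

iii) The measure of maximal entropy has this property, because $J_p$ is connected \cite{PU}.

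iv) The polynomial $Z^2+\gamma_0$ is hyperbolic, and its Julia set is connected and is neither a circle nor a segment. So this set has Hausdorff dimension greater than $1$ \cite{Z}. It carries an ergodic measure whose ratio of entropy to exponent equals this dimension. By Lemma \ref{lemwindow} ii) and the stability of expanding repellers, $p^n$ has an ergodic measure on $J_p$ whose ratio tends to the same number as $n\to\infty$. Averaging over the $n$ iterates of $p$ divides both entropy and exponent by $n$. \eproof

Next we pass to $\bC^2$. Small perturbations of a hyperbolic polynomial are hyperbolic by \cite{FS}, \cite{HO}. We need an explicit range of $a$, since $B$ must be of order $n$.

\begin{lemma}\label{lempert}
Let $n$ be large, $c\in I_n$, $m=100^{-n}$ and $0<|a|\leq m^5$. Then $g_{c,a}$ is hyperbolic, and $g_{c,a}|_J$ is conjugate to the natural extension of $p|_{J_p}$. Corresponding measures have the same entropy and satisfy $|\chi-\chi_p|\leq m$. For a fixed measure on $J_p$, the exponent $\chi$ is a harmonic function of $a$.
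\end{lemma}
\pf We allow $a=0$ in the proof. Every bounded solution of \eqref{eqrec} satisfies $|x_k|<3$. Let
\[
T=\bigcup_{j=0}^{n-1}\{z:\operatorname{dist}(z,p^j(D_0))\leq(20^j-1)m\},
\]
and let $T'\subset\{|z|<3\}$ be the open $m$-neighborhood of $T$. The map $p$ is $6$-Lipschitz on $\{|z|<3\}$, and $20^nm=o(1/|A|)$. Hence \eqref{eqtrap} gives
\begin{equation}\label{eqT}
p(T')+e\subset T\qquad\text{whenever }|e|\leq m .
\end{equation}
Let $X_a$ be the compact set of bounded solutions of \eqref{eqrec} which avoid $T'$. By \eqref{eqT}, for $a\neq0$ all other bounded orbits lie in the interior of $K^+$. So $J\subset X_a$.

Put $U=\{|z|<4\}\setminus T$. For $|e|\leq m$ let $U_e$ be the preimage of $U$ under $p+e$. The critical value of $p+e$ lies in $T$, so $p+e:U_e\to U$ is a covering. By \eqref{eqT} we have $U_e\subset\{|z|<3\}\setminus T'$. We now argue as in \cite{EH}. If $f$ is a holomorphic disk in $U_e$, then $f+\frac m6(f-f(0))$ is a holomorphic disk in $U$. It follows that $p+e$ expands the hyperbolic metric of $U$ by at least $1+m/6$. On $\{|z|<3\}\setminus T'$ the density of this metric lies between $1/4$ and $1/m$. Taking $e=ax_{k-1}$, we obtain for all $x\in X_a$
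\begin{equation}\label{eqexp}
\prod_{j=k}^{k+l-1}|2x_j|\geq\frac m4\Big(1+\frac m6\Big)^l .
\end{equation}
Thus $X_0$ is the natural extension of $p|_{J_p}$. For $a\neq0$, Lemma \ref{lemcone} applies with $\sigma=m/4$ and $\theta\leq32m^3$. So $J=X_a$, and this set is hyperbolic.

Let $x\in X_a$ and $|a'|\leq m^5$. The sequence $x+v$ solves \eqref{eqrec} with parameter $a'$ if and only if
\begin{equation}\label{eqshadow}
v_{k+1}-2x_kv_k=v_k^2+(a'-a)x_{k-1}+a'v_{k-1}.
\end{equation}
By \eqref{eqexp} the operator on the left is invertible on $\ell^\infty(\bZ)$. Its inverse is
\[
y\mapsto\Big(-\sum_{l\geq1}y_{k+l-1}\prod_{j=k}^{k+l-1}(2x_j)^{-1}\Big)_{k\in\bZ},
\]
and has norm at most $24m^{-2}$. On the ball $\|v\|\leq m^{5/2}$ the right side of \eqref{eqshadow} is bounded by $8m^5$ and is $3m^{5/2}$-Lipschitz. By the contraction principle, \eqref{eqshadow} has exactly one solution in this ball, and it is holomorphic in $a'$. If $x_k+v_k\in T'$, then $x_{k+1}+v_{k+1}\in T$ and so $x_{k+1}\in T'$, which is false. Hence $x+v\in X_{a'}$.

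By uniqueness, the resulting maps $X_a\to X_{a'}$ and $X_{a'}\to X_a$ are mutually inverse, commute with the shift and have closed graphs. So they are conjugacies. They change $\log|2x_0|$ by $O(m^{3/2})$, since $|x_0|\geq m/8$. Together with Lemma \ref{lemcone} this gives $|\chi-\chi_p|\leq m$. The multipliers of periodic orbits are holomorphic in $a$, so $\chi$ is harmonic for periodic measures. The general case follows by approximation. \eproof

We now combine these estimates.

\begin{theorem}\label{thquad}
For every sufficiently small $a\in\bC\setminus\{0\}$ there is $c\in\bR$ such that $g_{c,a}$ is hyperbolic and has at least two measures of maximal dimension.
\end{theorem}
\pf Let $n=\lfloor B/24\rfloor$. For small $a$ we have $24n\leq B\leq25n$ and $|a|\leq m^5/2$, so Lemma \ref{lempert} applies to all $c\in I_n$. Put $\ell=\log2$. By Proposition \ref{prop1d} every invariant measure on $J$ satisfies
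\[
\chi\geq\frac1{4n},\qquad h\leq\chi+\frac{2\gamma}n+\eta,\qquad\text{where }\eta=O(n2^{-n/2}).
\]
Since $\Delta\leq h/\chi+h/B$, this gives
\begin{equation}\label{equp}
\Delta\leq1+\frac{2\gamma/n+\eta}{\chi}+\frac{\min(\chi,\ell)+o(1)}B .
\end{equation}
On the other hand, Proposition \ref{prop1d} iii) gives
\begin{equation}\label{eqlow}
\delta(g_{c,a})\geq1+\frac{\ell+o(1)}B .
\end{equation}
We draw three conclusions for large $n$.

\smallskip
i) \emph{For $c\in I_n$ no measure of maximal dimension has $\chi\in[\ell/3,2\ell/3]$.} For such a measure \eqref{equp} gives
\[
\Delta\leq1+\frac{150\gamma_0/\ell+2\ell/3+o(1)}B .
\]
This is less than the bound \eqref{eqlow}, because $150\gamma_0/\ell<\ell/3$.

\smallskip
ii) \emph{If $\gamma=0$, every measure of maximal dimension has $\chi>2\ell/3$.} Indeed, if $\chi\leq2\ell/3$, then $\Delta\leq1+4n\eta+(2\ell/3+o(1))/B$, which is again less than \eqref{eqlow}.

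\smallskip
iii) \emph{If $\gamma=\gamma_0$, every measure of maximal dimension has $\chi<\ell/3$.} Indeed, if $\chi\geq\ell/3$, then $\Delta\leq1+O(1/n)$. But $\delta(g_{c,a})\geq1+\kappa_0/2$, by Proposition \ref{prop1d} i) and iv) and Lemma \ref{lempert}.

\smallskip
Let $I^+$ be the set of $c\in I_n$ for which $D$ has a maximum point in $[s(\ell/2),1]$. Define $I^-$ in the same way with $[0,s(\ell/2)]$. By Corollary \ref{corvar} these sets are closed and cover $I_n$. By ii) and iii) neither is empty. Since $I_n$ is connected, they have a common point $c$. By i), the mapping $g_{c,a}$ has measures of maximal dimension $\mu_-$ and $\mu_+$ with $\chi(\mu_-)<\ell/3$ and $\chi(\mu_+)>2\ell/3$. \eproof

\begin{corollary}\label{corcorner}
At the parameters constructed in Theorem \ref{thquad}, the function $a\mapsto\delta(g_{c,a})$ is not differentiable.
\end{corollary}
\pf Applying \eqref{equp} to $\mu_+$ shows that $\delta=1+O(1/n)$. The exponents are bounded independently of $n$. Hence $h(\mu_\pm)=\delta\,G(\chi(\mu_\pm))=\chi(\mu_\pm)+O(1/n)$, and so $h(\mu_+)-h(\mu_-)\geq\ell/3-o(1)$.

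Replace $a$ by $ae^{-t}$, so that $B$ becomes $B+t$, and follow $\mu_\pm$ by the conjugacies. Their exponents are harmonic and within $m$ of a constant on the disk of radius $|a|$ about $a$. So $d\chi/dt=O(m)$ at $t=0$. Using $\chi\geq1/(4n)$ we get
\[
\frac d{dt}\Delta(\mu_\pm)\Big|_{t=0}=-\frac{h(\mu_\pm)}{(\chi(\mu_\pm)+B)^2}+O(n^2m)=-\frac{h(\mu_\pm)+o(1)}{B^2}.
\]
These two derivatives are different. Since $\delta\geq\Delta(\mu_\pm)$ for all small $t$, with equality at $t=0$, the function $\delta$ has no derivative there. \eproof

\noindent Remark. For real $a$ the mappings in Theorem \ref{thquad} have real coefficients. We have not determined the exact number of measures in Theorems \ref{thN} and \ref{thquad}, and we do not know whether uniqueness holds on a dense subset of every hyperbolic component.

\end{document}
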